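\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\renewcommand{\thesection}{\Roman{section}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\begin{document}
\title{The Threshold of the Bak--Sneppen Evolution Model\\ Is Within $0.01$ of $2/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The exact dynamics of the avalanche width in the one-dimensional Bak--Sneppen model is bounded from above and from below by two closed equations. Both preserve mixtures of geometric laws, and their explosion levels can be estimated by hand. This proves that the threshold of the original model satisfies $0.66<\lambda_c<0.6765$. The value $2/3$, found by Anton for an approximate dynamics, is therefore correct to within $0.01$. Earlier rigorous results confined $\lambda_c$ only to $[1/3,3/4]$.
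\end{abstract}

\section*{Introduction}

A system with many degrees of freedom may reach a scale-invariant state without any parameter being tuned. The evolution model of Bak and Sneppen \cite{BS} is among the simplest examples of this self-organized criticality. It consists of $N$ species on a ring, each with a fitness in $(0,1)$. At every step the smallest fitness and the two adjacent ones are replaced by independent uniform variables.

A $\lambda$-avalanche on $\mathbb Z$ starts with all fitnesses above $\lambda$ and a forced update at the origin. It stops when all fitnesses are above $\lambda$ again, and its range is the set of refreshed sites. Let $\lambda_c$ be the supremum of those $\lambda$ for which the range has finite mean size. Completing the programme of Meester and Znamenski \cite{MZ1,MZ2}, H\'enard proved two further characterizations \cite[Theorems 1.1 and 1.2]{H1}. First, $\lambda_c$ is the infimum of those $\lambda$ for which the avalanche is infinite with positive probability. Second, as $N\to\infty$, any fixed set of stationary fitnesses converges in law to independent uniform variables on $(\lambda_c,1)$.

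Mean field theory predicts $\lambda_c=1/3$ \cite{FSB}. Anton \cite{A} modified the dynamics so that the avalanche width becomes a random walk, and obtained $2/3$, with no control of the error. Simulations give $0.66702$ \cite{G,PMB} and $0.66692$ \cite{FV}. The rigorous bounds are far weaker: $\lambda_c\ge1/3$ \cite{GMN}, $\lambda_c\le1-e^{-68}$ \cite{MZ1} and $\lambda_c\le1-e^{-10/3}$ \cite{H1}. For the one-sided model, which refreshes only the right neighbour, H\'enard \cite{H2} placed the threshold in $[1-1/e,\,3/4]$. The bound $3/4$ carries over to the original model by comparison.

Here we prove the following.

\begin{theorem}
The threshold of the original one-dimensional Bak--Sneppen model satisfies
\[
0.66<\lambda_c<0.6765 .
\]
\end{theorem}

The closest earlier work is \cite{H2}. In the one-sided model the range obeys a closed scalar equation \cite{MDMZ}. H\'enard showed that this equation preserves geometric mixtures, and he studied the first two moments of its solution. We borrow both ideas. In the original model the equation does not close, because the two ends of the avalanche are correlated. The new steps are a comparison with two closed equations, and quantitative bounds on the spread of the mixing measure. No computer calculation is used.

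Section I gives the exact master equation and a comparison principle. Section II introduces the two closed equations and shows that their explosion levels enclose the threshold. Section III estimates these levels. The calculations are collected in the Appendix.

\section{The Master Equation}

We use the level $t=-\ln(1-\lambda)$ and write $t_c=-\ln(1-\lambda_c)$. The range is an interval $[-L-1,R+1]$, where $-L$ and $R$ are the extreme sites that have carried the minimum. The variables $L,R\ge0$ have the same law, and $t_c=\sup\{t:\E R<\infty\}$.

We need the hierarchical structure of avalanches \cite{M,MZ2}, in the form proved in \cite[Proposition 2.1]{H1}. The ranges can be coupled so as to increase with $t$, starting from $L=R=0$. As long as the range is finite, each of its sites rings at rate one. When $y$ rings at level $t$, the range is replaced by its union with an independent level-$t$ range translated by $y$. This operation is called a graft.

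Put $H_{a,b}(t)=\Prob(L\ge a\text{ or }R\ge b)$, which equals $1$ if $a\le0$ or $b\le0$. For $a,b\ge1$ it is the probability that the range has left $[-a,b]$. A graft at $y$ leaves this interval with probability $H_{a+y,b-y}$. A site $y\ge0$ is in the range when $R\ge y-1$, and likewise on the left. Hence $H_{a,b}(0)=0$ and $\dot H=Q(H)$, where
\begin{equation}\label{master}
Q_{a,b}(H)=\sum_{y=0}^{b}(H_{a,y-1}-H_{a,b})H_{a+y,b-y}
+\sum_{y=1}^{a}(H_{y-1,b}-H_{a,b})H_{a-y,b+y}.
\end{equation}

\begin{lemma}\label{comp}
Let $G_{a,b}(t)\in[0,1]$ be continuously differentiable in $t$, with the same boundary and initial values as $H$. If $\dot G\ge Q(G)$ then $H\le G$. If $\dot G\le Q(G)$ then $H\ge G$.
\end{lemma}

\begin{proof}
Each term of \eqref{master} has the form $(H_i-H_{a,b})H_j$. Here $i,j$ are pairs of indices with sum at most $a+b$, and $H_i\ge H_{a,b}$. With $D=H-G$, the corresponding term of $Q(H)-Q(G)$ is
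\[
(H_i-H_{a,b})D_j+(D_i-D_{a,b})G_j .
\]
Let $m(t)$ be the largest positive part of $D_{a,b}$ over $a+b\le n$. When $D_{a,b}>0$, the displayed term is at most $2m$. So in the first case $m(t)\le2(n+1)\int_0^tm$, which gives $m=0$. In the second case apply the same argument to $-D$.
\end{proof}

Now take any symmetric law of $(L,R)$ with finite mean, and put
\[
T_x=\Prob(R\ge x),\qquad J_{a,x}=\Prob(L\ge a,\ R\ge x).
\]
Suppose that independent copies of this law are grafted as above. Then $Q_{a,b}$ is the rate of entering the event $\{L\ge a\text{ or }R\ge b\}$. The rate of entering $\{R\ge x\}$ is
\begin{align}
F_x&=\sum_{y=0}^x\bigl(T_{(y-1)_+}-T_x\bigr)T_{x-y}+\sum_{a\ge0}(T_a-J_{a,x})T_{a+x+1}\nonumber\\
&=\sum_{i+j=x-1}T_iT_j-T_x\sum_{j=1}^xT_j+\sum_{a\ge0}(T_a-J_{a,x})T_{a+x+1}.\label{F}
\end{align}
The last sum counts grafts to the left of the origin. Without it, \eqref{F} is the one-sided equation of \cite{MDMZ,H2}.

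\section{The Comparison Approach}

We close \eqref{F} in two ways:
\[
F^+(T):\quad J_{a,x}=T_{a+x},\qquad\qquad F^-(T):\quad J_{a,x}=T_{\max(a,x)} .
\]
The first choice places the starting site uniformly in $[-L,R]$. The second places it at the centre, so that $L=R$. For a sequence $T$ write
\[
r=\sum_{x\ge0}T_x,\qquad M=\sum_{x\ge0}xT_x .
\]

\begin{lemma}\label{mix}
The equation $\dot T=F^\pm(T)$, with $T(0)=(1,0,0,\dots)$, has a solution $T^\pm$ on a maximal interval $[0,t_\pm)$ on which $r$ and $M$ are finite. At each level, $T^\pm_x=\int p^x\rho(dp)$ for a probability measure $\rho$ on $[0,1)$. If $t_\pm<\infty$, then $r\uparrow\infty$ as $t\uparrow t_\pm$.
\end{lemma}

The proof is in the Appendix.

\begin{proposition}\label{sandwich}
The true avalanche satisfies $\Prob(R\ge x)\le T^+_x$ for $t<t_+$, and $\Prob(R\ge x)\ge T^-_x$ for $t<\min(t_-,t_c)$. Consequently $t_+\le t_c\le t_-$.
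\end{proposition}

\begin{proof}
Consider first the law with $L=R$ and tail $T^-$, for which $G_{a,b}=T^-_{\min(a,b)}$. Let $a\ge b$. Before a graft, the events $\{L<a,R<b\}$ and $\{R<b\}$ coincide. Therefore $Q_{a,b}(G)\ge F_b^-=\dot G_{a,b}$. The case $a\le b$ is symmetric, so Lemma \ref{comp} gives $H\ge G$. For $t<t_c$ the true range is finite, and letting $a\to\infty$ gives $\Prob(R\ge b)\ge T_b^-$.

Next let $T=T^+$. Draw $p$ from $\rho$, and given $p$ let $L,R$ be independent with tail $p^x$. Then $J_{a,b}=T_{a+b}$ and $G_{a,b}=T_a+T_b-T_{a+b}$. We claim that
\begin{equation}\label{super}
F^+_a+F^+_b-Q_{a,b}(G)\ \ge\ F^+_{a+b}.
\end{equation}
This says that $\dot G\ge Q(G)$. It gives $\Prob(R\ge b)\le H_{a,b}\le G_{a,b}$, and $G_{a,b}\to T_b$ as $a\to\infty$.

By inclusion--exclusion, the left side of \eqref{super} is the rate of entering $\{L\ge a,R\ge b\}$. The probability $w(C)$ that $[-L,R]$ equals an interval $C\ni0$ depends only on the length of $C$. Extend $w$ to all intervals by translation, and let $C^*$ be $C$ enlarged by one site on each side. Put $n=a+b$ and $I=[0,n]$. For an avalanche started at $x\in I$, the rate of covering $I$ is
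\[
\Gamma(x)=\sum_{C,C'}w(C)w(C')\,|C^*\cap C'|\;\mathbf 1\{x\in C,\ C\not\supseteq I,\ C\cup C'\supseteq I\}.
\]
Inequality \eqref{super} reads $\Gamma(a)\ge\Gamma(0)$. We split the sum in two.

If $C'\not\supseteq I$, one of the two intervals contains $0$ but not $n$, and the other contains $n$ but not $0$. Then $|C^*\cap C'|=|C\cap C'|+1$ is symmetric in $C,C'$. Adding the two orders produces the factor $\mathbf 1\{x\in C\}+\mathbf 1\{x\in C'\}$. This is at least $1$ on $I$ and equals $1$ at $x=0$.

For the terms with $C'\supseteq I$, dropping the condition $C\not\supseteq I$ adds a quantity independent of $x\in I$. The resulting sum is
\[
\sum_{y\in\mathbb Z}T_{(|y-x|-1)_+}\,T_{n+\operatorname{dist}(y,I)} .
\]
The two factors are positive combinations of indicators of intervals, centred at $x$ and at $n/2$ respectively. The overlap of two intervals decreases with the distance between their centres. So this sum is also smallest on $I$ at $x=0$, and \eqref{super} follows.

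Summing the two tail bounds over $x$ and using Lemma \ref{mix} gives $t_+\le t_c\le t_-$.
\end{proof}

\section{Improving the geometric approximation}

Put $P=1-1/r$, so that explosion means $P\uparrow1$. If $\rho$ were a point mass, we would have $\dot P=1-P^3/(1+P)^2$ for $T^+$, and $\dot P=g$ for $T^-$, where
\[
g=1-\frac{P^3}{1+P+P^2}.
\]
In fact $\rho$ spreads, and this accelerates the growth. We bound the spread from below for $T^-$ and from above for $T^+$. Lemmas \ref{up} and \ref{low}, and the elementary inequalities \eqref{E1} and \eqref{E2}, are proved in the Appendix.

\subsection*{The upper bound}

\begin{lemma}\label{up}
For $T^-$, put $v=P-T_1$ and $\kappa=(1-P)(3+P)/4$. Then $v\ge0$ and
\[
\dot P\ge g+\kappa v,\qquad \dot T_1\le1-P^3+(1-P+3P^2)v-2Pv^2 .
\]
\end{lemma}

Let $v_0(P)=P^5/5-P^6/12$. Since $v_0'\le1$, the lemma gives
\[
\frac{d}{dt}\bigl(v-v_0(P)\bigr)\ge\Phi(P,v):=(1-v_0')(g+\kappa v)-1+P^3-(1-P+3P^2)v+2Pv^2 .
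\]
For $0\le P\le1$ we have
\begin{equation}\label{E1}
\Phi(P,v_0(P))\ge0 .
\end{equation}
As $\Phi$ is Lipschitz and $v=v_0=0$ at $t=0$, it follows that $v\ge v_0(P)$ at all levels. Thus
\[
t_-\le\int_0^1\frac{dP}{g+\beta},\qquad
\beta=\kappa v_0=(1-P)P^5\Bigl(\frac3{20}-\frac P{80}-\frac{P^2}{48}\Bigr).
\]

To estimate the integral write $1/g=1+P^3/d$, with $d=1+P+P^2-P^3\le2$. The identity $(1-P+P^2/2)\,d=1+P^2(1-P)^3/2$ gives
\[
\int_0^1\frac{dP}g\le1+\int_0^1P^3\Bigl(1-P+\frac{P^2}2-\frac{P^2(1-P)^3}4\Bigr)dP
=\frac{17}{15}-\frac1{2016}<1.13284 .
\]
Moreover $g\ge2/3$ and $\beta\le\frac3{20}\cdot5^5/6^6$, so $g+\beta\le1.016\,g$. Also $g^{-2}\ge1+P^3$. Hence
\[
\frac1g-\frac1{g+\beta}\ge\frac{\beta(1+P^3)}{1.016},
\]
and
\[
\int_0^1\beta(1+P^3)\,dP=\frac3{20}\Bigl(\frac1{42}+\frac1{90}\Bigr)-\frac1{80}\Bigl(\frac1{56}+\frac1{110}\Bigr)-\frac1{48}\Bigl(\frac1{72}+\frac1{132}\Bigr)>0.00445 .
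\]
We conclude that
\begin{equation}\label{tminus}
t_-<1.13284-\frac{0.00445}{1.016}<1.1285 .
\end{equation}

\subsection*{The lower bound}

For $T^+$ we measure the spread by $V=(M+r)/r^2-1$, the relative variance of $1/(1-p)$ under $\rho$. Put $\Lambda=\ln(1+V)\ge0$ and
\[
\delta=\frac{P^3}{(1+P)^2},\quad \sigma=\frac{P^4}{(1+P)^3},\quad
c=\frac{1+2P-2P^3}{(1+P)^3},\quad \mu=\frac{13}{12}-P+2\delta-\sigma .
\]

\begin{lemma}\label{low}
For $T^+$, the excess speed $\eta=\dot P-1+\delta$ satisfies
\[
0\le\eta\le c\Lambda,\qquad (1-P)\dot\Lambda\le\sigma+\mu\Lambda-(1+P)\eta .
\]
\end{lemma}

The minus sign in the last term is useful: when the spread accelerates $P$, its own growth slows down. Let $\alpha=16/25$ and
\[
h(P)=\frac{1-\alpha\delta/4}{1-\delta}=1+\frac{21}{25}\,\frac{\delta}{1-\delta},\qquad
\Theta=\int_P^1h(s)\,ds-\alpha\,\frac{1-P}{1+P}\,\Lambda .
\]
Since $h>\alpha$, Lemma \ref{low} gives
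\[
\dot\Theta\ge-\Bigl[h(1-\delta)+\frac{\alpha\sigma}{1+P}\Bigr]
+\Lambda\Bigl[\frac{2\alpha(1-\delta)}{(1+P)^2}-\frac{\alpha\mu}{1+P}-(h-\alpha)c\Bigr].
\]
The first bracket is at most $1$, because $\sigma/(1+P)=\delta P/(1+P)^2\le\delta/4$. The second satisfies, for $0\le P\le1$,
\begin{equation}\label{E2}
\frac{2\alpha(1-\delta)}{(1+P)^2}-\frac{\alpha\mu}{1+P}-(h-\alpha)c\ge0 .
\end{equation}
Therefore $\dot\Theta\ge-1$. Initially $\Theta=\int_0^1h$, while $\limsup\Theta\le0$ at explosion. So $t_+\ge\int_0^1h$.

Write $\delta/(1-\delta)=P^3/\tilde d$, with $\tilde d=1+2P+P^2-P^3$. By the Cauchy--Schwarz inequality,
\[
\int_0^1\frac{P^3}{\tilde d}\,dP\ge\frac{\bigl(\int_0^1P^3(2-P)\,dP\bigr)^2}{\int_0^1P^3(2-P)^2\,\tilde d\,dP}=\frac{9/100}{2411/2520}.
\]
Hence
\begin{equation}\label{tplus}
t_+\ge1+\frac{21}{25}\cdot\frac9{100}\cdot\frac{2520}{2411}>1.079 .
\end{equation}

Proposition \ref{sandwich}, \eqref{tminus} and \eqref{tplus} give $1.079<t_c<1.1285$. Since $e^{-1.079}<0.34$ and $e^{-1.1285}>0.3235$, the Theorem is proved.

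\section{Conclusions}

The avalanche width, which Anton treated in an approximate dynamics, carries enough information to locate the threshold of the true model. The rigorous interval for $\lambda_c$ shrinks from length $5/12$ to length $0.0165$. In particular $|\lambda_c-2/3|<0.01$.

The argument does not decide whether $\lambda_c$ differs from $2/3$, as simulations suggest, and it makes no claim about critical exponents. A natural next step is a closure that follows the correlation of the two ends more closely than $F^+$ and $F^-$ do.

\section*{Appendix}

\subsection*{Moment identities and proof of Lemma \ref{mix}}

Sum \eqref{F} over $x$, with weights $1$ and $x$. The convolution contributes $r^2$ and $2rM+r^2$. In the last sum put $k=a+x+1$, and use $(r-1)^2=\sum_{k\ge1}T_k^2+2\sum_{1\le a<k}T_aT_k$. This gives
\begin{align}
\sum_xF_x&=r^2+r-1-\sum_{k\ge1}T_k^2-\sum_{a,x\ge0}J_{a,x}T_{a+x+1},\label{r}\\
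\sum_xxF^+_x&=(2r+1)M+r-\sum_{1\le a\le k}(a-1)T_aT_k-\sum_{k\ge2}\binom k2T_{k-1}T_k.\label{M}
\end{align}

Let $X$ be the space of sequences with norm $\sum_x(1+x)|T_x|$. It is a Banach algebra under convolution, and $F^\pm$ are bounded quadratic maps of $X$. So there is a unique maximal solution in $X$. The set $\mathcal K\subset X$ of moment sequences of probability measures on $[0,1)$ is closed and convex. A closed set is forward invariant under a locally Lipschitz field $F$ if $\operatorname{dist}(T+\varepsilon F(T),\mathcal K)=o(\varepsilon)$ as $\varepsilon\downarrow0$ at each of its points \cite{Br}. By convexity we may check this separately for the convolution in \eqref{F} and for the remainder.

For the convolution, work in $L^2(\rho)$. Let $\mathsf p$ be multiplication by $p$, and let $\Pi$ be the projection on the constants. The sequence $\langle1,(\mathsf p+\varepsilon\Pi)^x1\rangle$ is the moment sequence of a probability measure on $[0,\infty)$. By the rank-one resolvent formula, its generating function is $\hat T/(1-\varepsilon z\hat T)$, where $\hat T=\sum_xT_xz^x$. It therefore equals $T_x+\varepsilon\sum_{i+j=x-1}T_iT_j+O(\varepsilon^2)$ in $X$. Being summable, it lies in $\mathcal K$.

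Summing geometric series, the remainder is
\begin{equation}\label{react}
-(r-1)T_x+\iint\Bigl[\frac{q}{1-pq}\,q^x+\Bigl(\frac q{1-q}-\frac q{1-pq}\Bigr)(pq^\theta)^x\Bigr]\rho(dp)\rho(dq),
\end{equation}
with $\theta=1$ for $F^+$ and $\theta=2$ for $F^-$. The integral is the moment sequence of a positive measure of mass $r-1$. So adding $\varepsilon$ times \eqref{react} to $T$ stays in $\mathcal K$ for small $\varepsilon$.

Thus $T^\pm\in\mathcal K$. On $\mathcal K$ we have $0\le F^-\le F^+$. Hence $r$ increases, and \eqref{M} gives $\dot M\le(2r+1)M+r$ for both equations. The solution therefore continues as long as $r$ is bounded. \qed

\subsection*{Proof of Lemma \ref{up}}

Jensen's inequality gives $r\ge1/(1-T_1)$, that is, $v\ge0$. Put $Z_k=\sum_{x\ge k}T_x$. For $F^-$ the last sum in \eqref{r} equals $\sum_{j\ge0}T_j(2Z_{j+1}-Z_{2j+1}-Z_{2j+2})$, so
\[
\dot r=3r-2-T_1+\sum_{j\ge1}T_j(Z_{2j+1}+Z_{2j+2}).
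\]
For $t>0$, let $p,q$ be independent with law $p\,\rho(dp)/[(r-1)(1-p)]$. Their mean is
\[
\bar p=1-\frac{T_1}{r-1}=P+\frac{1-P}{P}\,v .
\]
With $z=(q-p)/(1-pq)$, the sum over $j$ equals $(r-1)^2$ times the expectation of
\[
\frac{q^2(1+q)(1-p)}{1-pq^2}=\frac{q^2(1+q)(1+z)}{1+q+q^2-qz}.
\]
This is convex in $z$, so it is at least $f(q)+z\varphi(q)$, where
\[
f(q)=q-\frac q{1+q+q^2},\qquad \varphi(q)=(1+q)\Bigl(\frac{q+q^2}{1+q+q^2}\Bigr)^2 .
\]
Since $\varphi$ increases, $\E[z\varphi(q)]=\frac12\E[z(\varphi(q)-\varphi(p))]\ge0$. Also $f''=2(1+3q-q^3)/(1+q+q^2)^3>0$. The expectation is therefore at least $f(P)+(\bar p-P)f'(P)$. Dividing $\dot r$ by $r^2$, we get
\[
\dot P\ge g+v(1-P)\Bigl[1-(1-P)\frac{P+P^2}{(1+P+P^2)^2}\Bigr]\ge g+\kappa v,
\]
because $s/(1+s)^2\le1/4$.

Finally, \eqref{F} gives $\dot T_1=(1-T_1)(1+T_1+T_2)$, and $T_2=(r-1)\E[p(1-p)]\le T_1\bar p$. Hence
\[
\dot T_1\le(1-P+v)(1+P+P^2-2Pv),
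\]
which is the second inequality. \qed

\subsection*{Proof of Lemma \ref{low}}

Let $t>0$, and now let $p,q$ be independent with law $\rho(dp)/[r(1-p)]$. Then
\[
\E p=P,\qquad \E\frac1{1-p}=\frac{1+V}{1-P}.
\]

\emph{Lower bound on $\eta$.} Summing \eqref{react} and the convolution over $x$ gives $\dot P=1-P+\E[\omega+\omega^2]$, where $\omega=q(1-p)/(1-pq)$. By symmetry,
\[
2\E\omega=1-\E\frac{(1-p)(1-q)}{1-pq}.
\]
The last fraction is concave in each variable, so $\E\omega\ge P/(1+P)$. With $\E\omega^2\ge(\E\omega)^2$ this gives $\dot P\ge1-\delta$.

\emph{Three auxiliary bounds.} Define
\[
Y_1=\frac{pq(1-pq)}{(1-p)(1-q)},\qquad Y_2=\frac{q(1-pq)^2}{(1-p)(1-q)},\qquad Y_3=pY_2 .
\]
If $\psi(p)$ is the sum of $K/(1-p)$ and a concave function, then $\E\psi\le\psi(P)+KV/(1-P)$. Each $Y_i$ has this form in each variable, the concave part being a polynomial of degree at most two. Apply the inequality first in $p$ and then in $q$, using $\E[q(1-q)]\le P(1-P)$. With $y=P(1+P)$, we find
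\begin{equation}\label{Y}
\E Y_1\le\frac{P(y+2V)}{1-P},\qquad \E Y_2\le(1+P)(y+V),\qquad \E Y_3\le y^2+2PV .
\end{equation}

\emph{Upper bound on $\eta$.} Identity \eqref{r} reads $\dot P=1+P(1-P)-S_1-S_2$, where
\[
S_1=\E\frac{(pq)^2}{Y_1}\ge\frac{P^3(1-P)}{y+2V},\qquad
S_2=\E\frac{q^2}{Y_2}\ge\frac{P^2}{(1+P)(y+V)},
\]
by Cauchy--Schwarz and \eqref{Y}. (Such ratios are read as zero when the numerator vanishes.) At $V=0$ these bounds give $\dot P=1-\delta$. Therefore
\[
\eta\le\frac{2P^2(1-P)}{1+P}\,\frac{V}{y+2V}+\frac{P}{(1+P)^2}\,\frac V{y+V}.
\]
Since $y\le2$ and $2V/(2+V)\le\Lambda$, both fractions containing $V$ are at most $\Lambda/y$. This gives $\eta\le c\Lambda$.

\emph{Growth of $\Lambda$.} Write the two sums in \eqref{M} as $r^2S_3$ and $r^2S_4$. Symmetrizing with $2-p-q=(1-pq)+(1-p)(1-q)$, we have
\[
S_3=\E\frac{(1-p)(pq)^2}{(1-pq)^2}=\frac12\E\frac{(pq)^2}{1-pq}+\frac12\E\frac{(pq)^3}{Y_3},\qquad
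S_4=\E\frac{(pq)^3}{Y_3\,p(1-pq)} .
\]
Apply Jensen's inequality to the convex function $s^2/(1-s)$ at $s=pq$. To the other two terms apply H\"older's inequality in the form $\E[(pq)^3/(YY')]\ge P^6/(\E Y\,\E Y')$, using \eqref{Y} and $\E[p(1-pq)]\le P(1-P^2)$. The result is
\begin{align*}
(1-P)(S_3+S_4)&\ge\frac{P^4}{2(1+P)}+\Bigl[\frac{P^4(1-P)}{2(1+P)^2}+\frac{P^3}{(1+P)^3}\Bigr]\Bigl(1+\frac{2V}{P(1+P)^2}\Bigr)^{-1}\\
&\ge(1+P)\delta-\sigma-\frac{P^2(2+P-P^3)}{(1+P)^5}\,V .
\end{align*}
The coefficient of $V$ is below $1/12$, since $P^2/(1+P)^5\le108/3125$ and $P-P^3<2/5$.

Differentiating $V=M/r^2-P$ by means of \eqref{M} now gives
\begin{align*}
(1-P)\dot V&=(1-P)V+(1+P+2V)(\delta-\eta)-(1-P)(S_3+S_4)\\
&\le\sigma(1+V)+\mu V-(1+P+2V)\eta .
\end{align*}
Divide by $1+V$, and use $\mu>0$, $\eta\ge0$ and $V/(1+V)\le\Lambda$. \qed

\subsection*{Proof of \eqref{E1}}

Put $u=1-P$ and $m=1/5-P/12\in[7/60,1/5]$. Then
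\[
\frac{\Phi(P,v_0)}{P^5}=\Bigl[\frac13-\frac{u^2(3P-1)}{6(1+P+P^2)}\Bigr]
-\Bigl[3mP^2+\frac{mu^2}4+mP^4\Bigl(1-\frac P2\Bigr)\kappa-2m^2P^6\Bigr].
\]
The first bracket is at least $1/3-u^2/9$, because $3(3P-1)\le2(1+P+P^2)$. For the second we use
\[
3mP^2=\frac7{20}-\frac{9u}{20}-\frac{3u^2}{20}+\frac{u^3}4,\qquad
mP^4\le\frac7{60},\qquad \Bigl(1-\frac P2\Bigr)\kappa\le\frac{3u}4,\qquad 2m^2P^6\ge\frac{1-6u}{60}.
\]
It is thus at most $1/3-21u/80-u^2/10+u^3/4$. This does not exceed $1/3-u^2/9$, since $1/4+1/90<21/80$. \qed

\subsection*{Proof of \eqref{E2}}

After multiplication by $(1+P)^3/\alpha$, the inequality becomes
\[
\frac{11}{12}+\frac{5P}6+\frac{11P^2}{12}-P^3-\frac{P^3(2-P)}{1+P}\ \ge\ \frac{1+2P-2P^3}{16}\Bigl(9+\frac{21P^3}{\tilde d}\Bigr).
\]
On the left, $P(2-P)/(1+P)\le4-2\sqrt3<13/24$. On the right, $21P/\tilde d\le3+4P$, because
\[
(3+4P)\tilde d-21P=\frac{1-P}{125}\bigl[(5P-3)^2(20P+39)+24-10P\bigr].
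\]
With these two bounds, $48$ times the difference of the two sides is at least
\begin{multline*}
17-14P+9P^2-24P^3-24P^4+18P^5+24P^6\\
=\Bigl(P-\frac56\Bigr)^2\Bigl(24P^4+58P^3+56P^2+\frac{523}{18}P+\frac{1001}{54}\Bigr)+\frac{8023-6381P}{1944},
\end{multline*}
which is positive on $[0,1]$. \qed

\end{document}
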